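\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A Quartic Conditional Lower Bound for the\\ Geodesic Diameter of a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that computing the Euclidean geodesic diameter of a polygonal domain with $n$ vertices requires $n^{4-o(1)}$ time, unless satisfiability of CNF formulas with unrestricted clause width and up to $2^{v/\log^3v}$ clauses on $v$ variables can be decided exponentially faster than by exhaustive search. The same bound holds for the surface of a convex polytope in $\Real^3$, even a right prism, and for approximation within a factor of $1+n^{-8}$. We know of no earlier lower bound with an exponent above one for either problem. Unconditionally, our construction shows that the geodesic distance can have $\Omega(n^4)$ separated local maxima. For the geodesic center, we give a linear-size reduction from 6SUM.
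\end{abstract}

\section{Introduction}

Let $\calP$ be a \emph{polygonal domain}, that is, a connected compact polygon with $n$ vertices and $h\ge0$ holes. For $s,t\in\calP$, write $d(s,t)$ for the minimum length of a path from $s$ to $t$ inside $\calP$. The \emph{geodesic diameter} of $\calP$ is $\max_{s,t}d(s,t)$. Its \emph{geodesic radius} is $\min_s\max_t d(s,t)$, and a point $s$ attaining the radius is a \emph{geodesic center}. The same definitions apply to the surface of a convex polytope. Lengths are Euclidean unless we say otherwise.

Without holes, both the diameter and the center can be found in linear time~\cite{HS97,Ahn}. With holes, the known algorithms are far slower. Bae, Korman, and Okamoto~\cite{BKO} compute the diameter in $O(n^{7.73})$ time, and the query structure of~\cite{dBMS} lowers this to $O(n^{7.4+\epsilon})$; see Wang~\cite{Wang26}, who also treats restricted versions. The center takes $O(n^{11}\log n)$ time~\cite{Wang16}. For the diameter of a convex polytope, the published bounds are $O(n^8\log n)$~\cite{AAOS} and $O(n^7\log n)$~\cite{CW}.

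In the $L_1$ metric, Bae, Korman, Mitchell, Okamoto, Polishchuk, and Wang~\cite{L1} compute the diameter in $O(n^2+h^4)$ time and the center in $O((n^4+n^2h^4)\alpha(n))$ time. They contrast these bounds with the Euclidean ones, and they end by asking for non-trivial lower bounds. We are aware of none in either metric. Indeed, several neighboring problems are much easier. The diameter of the vertex set takes $O(n^2\log n)$ time~\cite{BKO}, that of a planar graph takes subquadratic time~\cite{Cabello}, and the diameter of $\calP$ can be approximated within any fixed factor $1+\epsilon$ in near-linear time~\cite{GKL}.

In this paper, we show that a large exponent is inherent in the Euclidean diameter problem, under the following assumption.

\begin{hypothesis}\label{hyp}
There is no $\epsilon>0$ such that satisfiability of CNF formulas with $v$ variables and at most $2^{v/\log^3v}$ clauses, of unrestricted width, can be decided in $O(2^{(1-\epsilon)v})$ time.
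\end{hypothesis}

This is implied by the corresponding assumption for polynomially many clauses. We do not use the fixed-width hypotheses ETH and SETH, which have recently been reported to be false (see~\cite{Fischer}). Those refutations are not known to extend to unrestricted width~\cite{Kundu}. Our results are as follows.
\begin{itemize}
\item Under Hypothesis~\ref{hyp}, the geodesic diameter of a polygonal domain cannot be computed in $O(n^{4-\epsilon})$ time, and neither can that of a convex polytope (Theorem~\ref{thm:main}).
\item Unconditionally, in both settings $d$ can have $\Omega(n^4)$ separated local maxima (Theorem~\ref{thm:pairs}). This limits every algorithm that, like that of~\cite{BKO}, lists the local maxima.
\item Computing the geodesic radius, and hence a center, is at least as hard as 6SUM, for which meet-in-the-middle takes roughly cubic time (Theorem~\ref{thm:center}).
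\end{itemize}

A pair of points has four degrees of freedom, but this is not where our exponent comes from. In our instances only two degrees of freedom matter, and each of them distinguishes about $n^2$ values. The difficulty is to test many constraints on these values with only $n$ vertices, in a space where paths that cross can be recombined.

We start from a drum of radius $1$ and height $2$. Consider the path from a point $s$ near the middle of the top to its antipode that crosses the two rims at prescribed points. Up to fourth-order terms, its length is $4$ plus the squared distance from $s$ to a line determined by the two crossing points. Thus $n$ permitted crossing points give about $n^2$ lines, and $s$ is far from its antipode exactly when it avoids all of them. We encode $n^{4-o(1)}$ assignments as lattice points, so that the assignments violating any one clause lie on a periodic family of parallel lines. A prism circumscribed about the drum realizes these lines. Cutting the prism into four flat pieces and reconnecting them by corridors gives a polygonal domain.

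Several ingredients come from earlier work. Encoding assignments by residues goes back to Stockmeyer and Meyer~\cite{SM}, and we shorten clauses by Schuler's method~\cite{Schuler}. Rooms joined by corridors of equal length were used in~\cite{BKO} to place a diametral pair in the interior. That the diameter of a symmetric convex surface is attained at antipodes is due to Sch\"affer~\cite{Schaffer}, for spheres of normed spaces, and to V\^{\i}lcu~\cite{Vilcu}. The closest lower bounds we know are the $k$-SUM-hardness results for polygon placement~\cite{BH,KN}, and the $\Omega(n^4)$ bound of Chiang and Mitchell~\cite{CM} on the size of the decomposition of $\calP$ by shortest path maps.

\subsection{Preliminaries}

For an angle $a$, let $u(a)=(\cos a,\sin a)$ and $u^\perp(a)=(-\sin a,\cos a)$. We write $\dist$ for the ordinary distance from a point to a set. In our statements, $n$ is an upper bound on the number of vertices. All reductions are deterministic and output rational coordinates of $O(\log n)$ bits. The real numbers that occur in the constructions need only be computed to $O(\log n)$ bits.

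\begin{fact}\label{fact:line}
If $s$ has distance $\delta$ from the line through $x$ and $y$, then $|s-x|+|s-y|\ge\sqrt{|x-y|^2+4\delta^2}$.
\end{fact}

\begin{fact}\label{fact:mono}
If $Q\subseteq Q'$ are convex bodies in $\Real^3$, then the geodesic diameter of $\bd Q$ is at most that of $\bd Q'$.
\end{fact}

The first fact is Minkowski's inequality. The second holds because the nearest-point map onto $Q$ is $1$-Lipschitz and sends $\bd Q'$ onto $\bd Q$.

Call a geodesic metric space $X$ \emph{symmetric} if it has an isometric involution $x\mapsto\bar x$ that some continuous injection of $X$ into the $2$-sphere turns into the antipodal map. We write $\Phi(x)=d(x,\bar x)$. We need the theorem on antipodes in this generality.

\begin{lemma}\label{lem:anti}
In a symmetric space, $d(x,y)\le(\Phi(x)+\Phi(y))/2$ for all $x,y$. In particular, the diameter equals $\max_x\Phi(x)$.
\end{lemma}
\begin{proof}
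Take shortest paths from $x$ to $\bar x$ and from $y$ to $\bar y$. They project to non-contractible closed curves in the projective plane, and two such curves meet. So, after possibly replacing the second path by the reverse of its antipodal image, the two paths share a point $z$. Now add the inequalities $d(x,y)\le d(x,z)+d(z,y)$ and $d(x,y)=d(\bar x,\bar y)\le d(\bar x,z)+d(z,\bar y)$.
\end{proof}

Section~\ref{sec:lines} turns constraints into families of lines. Section~\ref{sec:drum} builds the prism and determines its diameter. Section~\ref{sec:lower} passes to polygonal domains and proves the three theorems.

\section{Encoding Constraints by Parallel Lines}\label{sec:lines}

An \emph{instance} $\calI$ has $2g$ variables with values in $\{1,\dots,H\}$, and a list of constraints. Each constraint involves between $1$ and $k$ variables and is given by its truth table. We assume that $(2H,4H]$ contains $2g$ primes $P_1,\dots,P_{2g}$. Let $K$ and $N$ be powers of $4$ with
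\[K\ge(4H)^k,\qquad N\ge\max\{(4H)^g,K^5\},\]
and put
\[\tau=K^{-3},\qquad \omega=K^{-4},\qquad W=4K^2N.\]
In this section and the next, asymptotic notation hides only absolute constants, and $K$ is assumed to exceed a sufficiently large absolute constant.

A lattice point $(p,q)\in\Z^2$ encodes a partial assignment. For $i\le g$, variable $i$ receives the value $j\in\{1,\dots,H\}$ if $p\equiv\pm j\pmod{P_i}$, and it receives no value if there is no such $j$. For $i>g$, we use $q$ in place of $p$. The point \emph{satisfies} a constraint if all variables of the constraint receive values and these values satisfy it.

The \emph{slope} of a constraint is $\sigma=\lambda/\mu$, where $\lambda$ and $\mu$ are the products of the primes of its variables with $i\le g$ and with $i>g$, respectively. Thus $\lambda$ and $\mu$ are coprime and $1<\lambda\mu\le K$. Let $\Sigma$ consist of the slopes of all constraints together with $0$ and $1$. Then $\Sigma\subset[0,K]$, $|\Sigma|\le K^2$, and distinct elements of $\Sigma$ differ by at least $K^{-2}$.

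Two lattice points with the same value of $p+\sigma q$ differ by a multiple of $(\lambda,-\mu)$, so they satisfy the same constraints of slope $\sigma$. Hence $(p,q)$ satisfies all constraints of slope $\sigma$ if and only if $p+\sigma q$ belongs to
\[Z_\sigma=\{p'+\sigma q' : (p',q')\in\Z^2\text{ satisfies all constraints of slope }\sigma\}\subseteq\mu^{-1}\Z.\]
The origin satisfies no constraint, so $0\notin Z_\sigma$. For $\sigma\in\{0,1\}$, let $Z_\sigma$ be the set of odd integers, and put $\lambda=1$. In all cases the \emph{forbidden set}
\[F_\sigma=\{\xi\in\omega\Z:\dist(\xi,Z_\sigma)\ge\tau\}\]
contains $0$, is closed under negation, and has period $2\lambda$. We represent it by differences. Let $T_\sigma=2\lambda\sqrt W$. This is a multiple of the period, and $T_\sigma\le4K^2\sqrt N\le N-1$. Define
\[D_\sigma=\bigl(F_\sigma\cap[0,T_\sigma)\bigr)\cup\bigl(T_\sigma\Z\cap[-2W,2W]\bigr).\]
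Then $|D_\sigma|=O(K^6\sqrt N)$, and consecutive elements of $D_\sigma$ are less than $N$ apart.

\begin{lemma}\label{lem:code}
\begin{itemize}
\item[(a)] If $\calI$ is satisfiable, then there are $p,q\in[0,3N]$ such that $|p+\sigma q-(\xi-\xi')|\ge\tau$ for all $\sigma\in\Sigma$ and $\xi,\xi'\in D_\sigma$.
\item[(b)] Let $\calI$ be unsatisfiable. Let $p$, $q$, and $\nu_\sigma$ $(\sigma\in\Sigma)$ be reals with $|\nu_\sigma|\le W/2$ and $|\nu_\sigma-(p+\sigma q)|\le1/(20K^2)$. Then there are $\sigma\in\Sigma$ and $\xi,\xi'\in D_\sigma$ with $|\xi|\le N$ and $|\nu_\sigma-(\xi-\xi')|\le\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By the Chinese remainder theorem, a satisfying assignment is encoded by an odd $p\in[N,3N]$ and an even $q\in[0,2N]$. Then $p+\sigma q\in Z_\sigma$ and $p+\sigma q\ge N$ for every $\sigma$. If $\xi,\xi'\in[0,T_\sigma)$, then $\xi-\xi'\le N-1$. Otherwise one of them is a multiple of $T_\sigma$, so $\xi-\xi'\in F_\sigma$. The claim follows in both cases.

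(b) Every element of $F_\sigma\cap[-W,W]$ can be written as $\xi-\xi'$ with $\xi\in F_\sigma\cap[0,T_\sigma)$ and $\xi'\in T_\sigma\Z\cap[-2W,2W]$. So if the claim fails, then for every $\sigma$ the multiple of $\omega$ nearest to $\nu_\sigma$ is not in $F_\sigma$. This gives
\[\dist(p+\sigma q,Z_\sigma)\le\zeta:=1/(10K^2)\qquad\text{for all }\sigma\in\Sigma.\]
Taking $\sigma=0$ and $\sigma=1$, we find integers $p_0,q_0$ with $|p-p_0|\le\zeta$ and $|q-q_0|\le2\zeta$. For any other $\sigma=\lambda/\mu$, we obtain $\dist(p_0+\sigma q_0,Z_\sigma)\le4K\zeta<1/\mu$. As $p_0+\sigma q_0\in\mu^{-1}\Z$, this distance is zero. Thus $(p_0,q_0)$ satisfies all constraints, a contradiction.
\end{proof}

\section{Exploiting the Geometry of a Drum}\label{sec:drum}

We first compute path lengths on a round drum, and then replace the drum by a prism that depends on $\calI$.

\subsection{Paths on the Round Drum}

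Let $a,b$ be angles with $|a-b|\le\pi$, and put $\alpha=(a-b)/2$ and $\psi=(a+b)/2$. The line
\[L(a,b)=\{s\in\Real^2:\ip{s}{u^\perp(\psi)}=\sin\alpha\}\]
meets the unit circle at $u(a)$ and $-u(b)$, which are $2\cos\alpha$ apart. Define
\[f_{ab}(s)=|s-u(a)|+\sqrt{4+(a-b)^2}+|u(b)+s|,\qquad G(\alpha)=2\cos\alpha+2\sqrt{1+\alpha^2}.\]
On the drum of radius $1$ and height $2$, $f_{ab}(s)$ is the length of the path from $s$ on the top to $-s$ on the bottom that crosses the rims at angles $a$ and $b$.

\begin{lemma}\label{lem:drum}
For $|\alpha|\le\pi/2$ we have $G(\alpha)=4-\Theta(\alpha^4)$. If $|s|,|\alpha|\le1/4$, then
\[f_{ab}(s)=G(\alpha)+\Theta\bigl(\dist(s,L(a,b))^2\bigr).\]
\end{lemma}
\begin{proof}
The function $G$ is even, $G'(\alpha)=2\sin(\arctan\alpha)-2\sin\alpha<0$ on $(0,\pi/2]$, and $G(\alpha)=4-\alpha^4/6+O(\alpha^6)$. This proves the first claim. For the second, write $s=z\,u(\psi)+(\sin\alpha+\delta)u^\perp(\psi)$. Then $|\delta|=\dist(s,L(a,b))$ and
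\[|s-u(a)|+|u(b)+s|=\sqrt{(\cos\alpha-z)^2+\delta^2}+\sqrt{(\cos\alpha+z)^2+\delta^2}=2\cos\alpha+\Theta(\delta^2).\qedhere\]
\end{proof}

\subsection{The Prism and Its Skeleton}

We use three scales,
\[\rho=K^{-5}N^{-1},\qquad\eta=K^{-7}N^{-2},\qquad\kappa=(\eta\omega)^2=K^{-22}N^{-4}.\]
They satisfy
\begin{equation}\label{eq:scales}
\rho\le K^{-10},\qquad\eta W=4\rho,\qquad\rho^2=\eta\tau=K\eta\omega,\qquad\rho^4=K^2\kappa.
\end{equation}
Let $s(p,q)=\eta\cdot(-4Kq,\,p)$ and $\varphi_\sigma=\arctan(\sigma/(4K))\in[0,1/4]$. Distinct angles $\varphi_\sigma$ are $\Omega(K^{-3})$ apart, and
\begin{equation}\label{eq:form}
\ip{s(p,q)}{u^\perp(\varphi_\sigma)}=\eta\,(p+\sigma q)\cos\varphi_\sigma.
\end{equation}

We choose three kinds of angles, called \emph{doors}. Only the first kind depends on the constraints. The other two ensure that a point far from the axis is not far from its antipode.
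\begin{itemize}
\item The \emph{code doors} are $\varphi_\sigma+2\eta\xi\cos\varphi_\sigma$ for $\sigma\in\Sigma$ and $\xi\in D_\sigma$. Those of slope $\sigma$ lie within $O(\rho)$ of $\varphi_\sigma$.
\item The \emph{guard doors} are, for $\varphi=\pm1/2$ and each power $\ell$ of $4$ with $\rho<\ell\le1/K$, the angles
\[\varphi+j\ell^2/K\quad(0\le j\le K\ell^{-1/2})\qquad\text{and}\qquad\varphi+j\ell^{3/2}\quad(|j|\le4\ell^{-1/2}),\]
where $j$ is an integer.
\item The \emph{ring doors} are the odd multiples of $\pi/(6K^5)$.
\end{itemize}
We round each door to the nearest multiple of $\pi\kappa/6$, which leaves the ring doors in place. With each door $a$ we also include $a+\pi$, as a door of the same kind. There are $O(K^8\sqrt N)$ doors, and distinct doors are $\Omega(\kappa)$ apart.

Put $w_a=0$ if $a$ is a code door and $w_a=K\kappa$ otherwise. Define
\[A=\{x\in\Real^2:\ip{x}{u(a)}\le1+w_a\text{ for all doors }a\},\qquad Q=A\times[-1,1].\]
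The polygon $A$ is centrally symmetric and contains the unit disk. Because of the ring doors, it lies in a disk of radius $1+O(K^{-10})$. We name points of the top and the bottom of $Q$ by their positions in $A$. Let $c(\theta)$ be the point of $\bd A$ in direction $u(\theta)$. For a door $a$, we have $|c(a)-u(a)|\le w_a$.

If $\theta$ is within $\gamma\le1$ of a door, then $|c(\theta)|\le(1+K\kappa)/\cos\gamma$. On a side of $A$ at distance $r\ge1$ from the origin, $|c'(\theta)|=|c(\theta)|^2/r$. Hence, if every angle between $a$ and $b$ is within $\gamma$ of a door, then the arc of $\bd A$ from $c(a)$ to $c(b)$ has length
\begin{equation}\label{eq:arc}
|a-b|\,\bigl(1+O(\gamma^2+K\kappa)\bigr).
\end{equation}

We now take $\bd Q$ apart. Cut it along both rims. For each choice of sign, also cut the lateral surface along the shortest path in that surface from $c(\pm2\pi/3)$ on the top rim to $c(\pm\pi/3)$ on the bottom rim. The antipodal map of $Q$ exchanges these two cuts. We obtain four \emph{plates}: the top, the bottom, and two lateral pieces $M$ and $\bar M$, each of which unrolls to a convex trapezoid of height $2$. Here $M$ borders the top in the angles $I=(-2\pi/3,2\pi/3)$ and the bottom in the angles $J=(-\pi/3,\pi/3)$.

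For each door $a$ and each rim, the point $c(a)$ of that rim has one copy on the top or bottom and one on a trapezoid. Join these two copies by a \emph{wire}, which is an interval of length $\Lambda\ge0$. The resulting space, with its shortest-path metric, is the \emph{skeleton} $X_\Lambda$. The antipodal map of $Q$ induces an isometric involution of $X_\Lambda$.

The surface $\bd Q$ is symmetric, and so is $X_\Lambda$ for $\Lambda>0$. Indeed, $X_\Lambda$ embeds in the boundary of $A\times[-1-\Lambda,1+\Lambda]$ with vertical wires, once the two trapezoids are shrunk slightly and symmetrically away from the cuts.

\subsection{Distances Between Antipodes}

\begin{lemma}\label{lem:yes}
Let $(p,q)$ be as in Lemma~\ref{lem:code}(a), and let $s=s(p,q)$ be on the top. Then $\Phi(s)\ge4+K\kappa/3$ in $\bd Q$, and $\Phi(s)\ge2\Lambda+4+K\kappa/3$ in $X_\Lambda$.
\end{lemma}
\begin{proof}
A path from the top to the bottom of $X_\Lambda$ traverses at least two wires, and contracting the wires gives a path in $\bd Q$. So it suffices to treat $\bd Q$. We may assume $\Phi(s)\le4+K\kappa$. Note that $|s|=O(\eta KN)=O(\rho/K)$.

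Let a shortest path from $s$ to $\bar s$ leave the top for the last time at $x\in\bd A$, and then first reach the bottom at $y\in\bd A$. With $e=|x-y|$,
\[\Phi(s)\ge|s-x|+\sqrt{4+e^2}+|y+s|.\]
Since $|x|,|y|\ge1$, this implies $e^2=O(\rho)$. Put $z=(|x|^2+|y|^2-2)/2$, so that $0\le z=O(K^{-10})$ and $|x+y|^2=4+4z-e^2$. Let $\delta$ be the distance from $s$ to the line through $x$ and $-y$.

The point $(x-y)/2$ lies on this line, so $\delta\le|s|+e/2=O(\sqrt\rho)$. Its component along the line is $(|x|^2-|y|^2)/(2|x+y|)=O(z)$, and its normal component is at most $\delta+|s|$. Therefore $e=O(\delta+|s|+z)$. By Fact~\ref{fact:line} and Taylor expansion,
\begin{align*}
\Phi(s)&\ge\sqrt{4+4z+4\delta^2-e^2}+\sqrt{4+e^2}\\
&\ge4+z+\delta^2-O(z^2+\delta^4+e^4)\ \ge\ 4+\tfrac12(z+\delta^2)-O(|s|^4).
\end{align*}
By~\eqref{eq:scales}, $|s|^4=O(\kappa)$. It remains to show that $z+\delta^2\ge K\kappa$.

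Suppose not. Let $a$ and $b$ be the doors of sides of $A$ that contain $x$ and $y$. From $\ip{x}{u(a)}=1+w_a$ we get
\[|x-u(a)|^2+2w_a=|x|^2-1\le2z,\]
and similarly for $y$ and $b$. Hence $w_a,w_b<K\kappa$, so $a$ and $b$ are code doors. Moreover, $|u(a)-u(b)|\le e+O(\sqrt{K\kappa})=O(K^{-5})$. So both doors have the same slope $\sigma$, and they lie both near $\varphi_\sigma$ or both near $\varphi_\sigma+\pi$. The points $x$ and $-y$ are within $O(\sqrt z)$ of $L(a,b)$, and the projection of $s$ to the line through them lies between them. Thus
\[\dist(s,L(a,b))\le\delta+O(\sqrt z)=O(\sqrt K\,\eta\omega).\]

Since $L(a+\pi,b+\pi)=L(b,a)$, we may assume that $a$ and $b$ lie near $\varphi_\sigma$ and come from $\xi,\xi'\in D_\sigma$. Then $(a+b)/2=\varphi_\sigma+O(\rho)$ and $\sin((a-b)/2)=\eta(\xi-\xi')\cos\varphi_\sigma+O(\rho^3+\kappa)$. By~\eqref{eq:form}, \eqref{eq:scales}, and Lemma~\ref{lem:code}(a),
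\[\dist(s,L(a,b))\ge\eta\tau\cos\varphi_\sigma-O(\rho|s|+\rho^3+\kappa)\ge\bigl(K\cos\varphi_\sigma-O(1)\bigr)\eta\omega.\]
For large $K$ the two bounds contradict each other.
\end{proof}

For the converse we need short paths through doors. For an angle $\varphi$ and $|s|\le1/K$, let $\theta_\varphi(s)$ be the number $\theta$ near $0$ for which $L(\varphi,\varphi-\theta)$ is the line through $u(\varphi)$ and $s$. It satisfies $\sin(\theta/2)=\ip{s}{u^\perp(\varphi-\theta/2)}$, so
\begin{equation}\label{eq:theta}
\theta_\varphi(s)=2\ip{s}{u^\perp(\varphi)}+O(|s|^2).
\end{equation}

\begin{lemma}\label{lem:route}
Let $s$ be on the top with $|s|\le\ell\le1/K$, let $|\varphi|\le1/2$, and let $\gamma,\delta=O(\ell)$. Let $a,b$ be doors with $|a-\varphi|\le\gamma$ and $|a-b-\theta_\varphi(s)|\le\delta$, such that every angle between them is within $\gamma$ of a door. Then, in $X_\Lambda$,
\[\Phi(s)\le2\Lambda+G\bigl(\tfrac{a-b}2\bigr)+w_a+w_b+O(\delta^2+\ell^2\gamma^2+\ell^2K\kappa).\]
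\end{lemma}
\begin{proof}
We have $|a-b|=O(\ell)$ and $a,b\in J$. Go from $s$ to $c(a)$, along the wire, straight across $M$, along the bottom wire of $b$, and on to $\bar s$. By~\eqref{eq:arc}, this path has length at most
\[2\Lambda+f_{ab}(s)+w_a+w_b+O(\ell^2\gamma^2+\ell^2K\kappa).\]
Passing from the pair $(\varphi,\varphi-\theta_\varphi(s))$ to $(a,b)$ changes the half-difference by at most $\delta/2$ and the mean by at most $\gamma+\delta/2$. Hence $\dist(s,L(a,b))\le\delta+\ell\gamma$, and Lemma~\ref{lem:drum} applies.
\end{proof}

\begin{lemma}\label{lem:no}
If $\calI$ is unsatisfiable, then $\Phi\le2\Lambda+4+O(\kappa)$ on all of $X_\Lambda$, and $\Phi\le4+O(\kappa)$ on all of $\bd Q$.
\end{lemma}
\begin{proof}
The natural map from $X_0$ onto $\bd Q$ preserves path lengths and antipodes, so it suffices to treat $X_\Lambda$. As $\Phi(x)=\Phi(\bar x)$, we need only consider the top, $M$, and the wires attached to $M$.

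\paragraph*{Case 1: $s$ is on the top and $|s|\le\rho$.}
Write $s=s(p,q)$ with real $p,q$, and put $\nu_\sigma=\theta_{\varphi_\sigma}(s)/(2\eta\cos\varphi_\sigma)$. By~\eqref{eq:scales}, \eqref{eq:form}, and~\eqref{eq:theta}, we have $|\nu_\sigma|\le2\rho/\eta=W/2$ and $\nu_\sigma=p+\sigma q+O(K^{-3})$. Lemma~\ref{lem:code}(b) provides $\sigma$, $\xi$, and $\xi'$. The corresponding code doors satisfy the assumptions of Lemma~\ref{lem:route} with $\varphi=\varphi_\sigma$, $\ell=\rho$, $\gamma=O(\eta N)$, and $\delta=O(\eta\omega)$. Here $\ell\gamma=O(\eta K^{-5})$, $w_a=w_b=0$, and $G\le4$. Thus $\Phi(s)\le2\Lambda+4+O(\kappa)$.

\paragraph*{Case 2: $s$ is on the top and $\rho<|s|\le1/K$.}
Let $\ell$ be the power of $4$ with $\ell/4<|s|\le\ell$. For one of $\varphi=\pm1/2$ we have $|\ip{s}{u^\perp(\varphi)}|\ge|s|\sin(1/2)$. Then $\theta=\theta_\varphi(s)$ satisfies $\ell/5\le|\theta|\le3\ell$. Choose $b=\varphi+j\ell^{3/2}$ with $b+\theta\in[\varphi,\varphi+\ell^{3/2}]$, and choose $a=\varphi+j'\ell^2/K$ nearest to $b+\theta$. After rounding, these are guard doors. Lemma~\ref{lem:route} applies with $\gamma=O(\ell^{3/2})$ and $\delta=O(\ell^2/K)$, and gives
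\[\Phi(s)\le2\Lambda+4-\Omega(\ell^4)+O(K\kappa+\ell^4/K^2+\ell^5).\]
Since $K\kappa=\rho^4/K\le\ell^4/K$, this is less than $2\Lambda+4$.

\paragraph*{Case 3: all remaining points.}
For doors $a\in I$ and $b\in J$, start at $c(a)$ on the top, follow the wire, cross $M$, follow the wire to $c(b)$ on the bottom, and cross the bottom to $-c(a)$. This path ends at the antipode of its start. Together with its antipodal image it forms a closed curve $C(a,b)$, which crosses the top along the segment from $-c(b)$ to $c(a)$. By~\eqref{eq:arc}, half the length of $C(a,b)$ is $2\Lambda+G((a-b)/2)+O(K^{-10})$.

Suppose that $x$ is within distance $O(K^{-5})$ of some $C(a,b)$ with $|a-b|=\Omega(1/K)$. Then Lemma~\ref{lem:drum} gives
\[\Phi(x)\le2\Lambda+4-\Omega(K^{-4})+O(K^{-5})<2\Lambda+4.\]
We find such a curve for each remaining point $x$.
\begin{itemize}
\item Let $x$ be on a wire. Its door is one of $a$ and $b$. Take for the other a ring door at angular distance at least $1$, which exists because $I$ and $J$ are longer than $2$.
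\item Let $x\in M$. Up to an error of $O(K^{-10})$, $M$ is the trapezoid with parallel sides $I$ and $J$. This trapezoid is covered by the segments from $b$ in the closure of $J$ to $a=b\pm\pi/3$. Take such a segment at $x$, and move $a$ and $b$ to the nearest ring doors in $I$ and $J$.
\item Let $x$ be on the top with $|x|>1/K$, and let $s$ be the nearest point of the unit disk. One of the two points $y=u(\pm2\pi/3)$ has $|\det(s,y)|\ge|s|/2$. The chord of the unit circle through $y$ and $s$ therefore has distance at least $|s|/4$ from the origin. The closed arcs $I$ and $J+\pi$ cover the circle, and both contain $y$. So the chord lies on a line $L(a,b)$ with $a$ and $b$ in the closures of $I$ and $J$, and $|\sin((a-b)/2)|\ge1/(4K)$. Again move $a$ and $b$ to the nearest ring doors in $I$ and $J$.\qedhere
\end{itemize}
\end{proof}

\section{Lower Bounds}\label{sec:lower}

By Lemmas~\ref{lem:anti}, \ref{lem:yes}, and~\ref{lem:no}, the diameter of either $\bd Q$ or $X_\Lambda$ decides $\calI$. We now turn the skeleton into a polygonal domain and draw the consequences.

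\subsection{From the Skeleton to a Polygonal Domain}

A \emph{$\beta$-drawing of size $m$} is a connected union $X$ of convex \emph{pieces} inside a square of constant size in the plane, with the following properties.
\begin{itemize}
\item The pieces are segments and pairwise disjoint convex polygons, with $O(m)$ vertices in total. Only $O(m)$ pairs of pieces meet.
\item Two disjoint pieces are at least $\beta$ apart.
\item Two pieces that meet share a single point. Any two segments leaving this point, one in each piece, form an angle of at least $\beta$.
\end{itemize}

\begin{lemma}\label{lem:draw}
For a suitable absolute constant $\Lambda$, the skeleton $X_\Lambda$ is isometric to an $\Omega(\kappa)$-drawing of size $K^8\sqrt N$, with its shortest-path metric.
\end{lemma}
\begin{proof}
Place $\bar M$, the top, $M$, and the bottom from left to right, at a large constant distance from each other. Reflect the bottom in a vertical axis. Make the parallel sides of both trapezoids vertical, with the side that bordered the top facing the top. Let angles increase upward on $M$ and downward on $\bar M$.

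Surround the top and the bottom each by a concentric translate of the triangle with corners $3u(0)$ and $3u(\pm2\pi/3)$. A wire leaves such a plate radially. On reaching the triangle it continues horizontally, to the left from the vertical side and to the right from the other two sides. Wires leave the trapezoids horizontally. In each of the three gaps between plates, the facing wire ends belong to the same wires in the same vertical order, and we join them by segments. The remaining wires run from the right of the bottom to the left of $\bar M$. They too have the same vertical order at both ends, and we lead them above everything else along nested axis-parallel paths.

Distinct wires are now $\Omega(\kappa)$ apart, and the angles at their bends and ends are $\Omega(1)$. Each wire has $O(1)$ segments, including a horizontal one of length at least $1$, and its length is at most $\Lambda-1$ for some constant $\Lambda$. Fold each wire back and forth $O(1)$ times along that segment, inside a strip whose width is a small constant times $\kappa$, so that its length becomes exactly $\Lambda$.
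\end{proof}

\begin{lemma}\label{lem:thick}
Let $X$ be a $\beta$-drawing of size $m$, where $m^{-O(1)}\le\beta,\chi\le1$. In $m\log^{O(1)}m$ time we can compute a polygonal domain $\calP\supseteq X$ with $O(m)$ vertices and rational coordinates of $O(\log m)$ bits, for which there is a map $x\mapsto\hat x$ from $\calP$ to $X$ that fixes $X$ and satisfies
\[|d_\calP(x,y)-d_X(\hat x,\hat y)|\le\chi\qquad\text{for all }x,y\in\calP.\]
In particular, the diameters of $\calP$ and $X$ differ by at most $\chi$, and so do their radii.
\end{lemma}
\begin{proof}
Let $\zeta$ be a small constant times $\chi\beta/m$. For each piece $F$, let $F'$ be the convex hull of small grid squares around its vertices, chosen so that $F'$ contains $F$ in its interior and lies within distance $\zeta$ of $F$. Let $\calP$ be the union of the sets $F'$.

Two enlarged pieces meet only if the original pieces meet. In that case they share an interior point, so $\bd\calP$ has no pinch points. Also, one of the two has $O(1)$ edges, so their boundaries cross $O(1)$ times. Thus $\calP$ is a polygonal domain with $O(m)$ vertices, and a plane sweep computes it.

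For $x\in\calP$, choose $F$ with $x\in F'$, taking $x\in F$ if possible, and let $\hat x$ be the nearest point of $F$. Clearly $d_\calP(x,y)\le d_X(\hat x,\hat y)+2\zeta$. Conversely, by convexity a shortest path in $\calP$ meets each $F'$ in a connected set. So it splits into $O(m)$ possibly degenerate segments, each in one enlarged piece, starting and ending with the pieces chosen for $x$ and $y$. A breakpoint in $F_1'\cap F_2'$ is within $O(\zeta/\beta)$ of the point $F_1\cap F_2$. Move every breakpoint there, and move the ends to $\hat x$ and $\hat y$. The result is a path in $X$ that is longer by $O(m\zeta/\beta)\le\chi$.
\end{proof}

\subsection{Hardness of the Geodesic Diameter}

\begin{lemma}\label{lem:reduce}
Given $\calI$, we can compute a polygonal domain and a centrally symmetric right prism, each with at most $n=O(K^8\sqrt N)$ vertices, in $\sqrt N\,(K+|\calI|+\log N)^{O(1)}$ time. A $(1+n^{-8})$-approximation of the geodesic diameter of either one decides whether $\calI$ is satisfiable.
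\end{lemma}
\begin{proof}
Each $Z_\sigma$ is determined by trying the at most $K$ pairs $(p\bmod\lambda,\,q\bmod\mu)$, so the doors can be listed within the time bound. For the domain, apply Lemmas~\ref{lem:draw} and~\ref{lem:thick} with $\chi=\kappa$. For the prism, replace $A$ by the convex hull $A'$ of small grid squares placed symmetrically around its vertices, so that $A\subseteq A'\subseteq(1+\kappa)A$. By Fact~\ref{fact:mono}, this changes the diameter by $O(\kappa)$.

Let $r=2\Lambda+4$ for the domain and $r=4$ for the prism. By Lemmas~\ref{lem:anti}, \ref{lem:yes}, and~\ref{lem:no}, the diameter is at least $r+K\kappa/4$ if $\calI$ is satisfiable, and at most $r+O(\kappa)$ otherwise. Choosing the bound $n$ to be at least $K^8\sqrt N$, we have $n^{-8}\le\kappa$, so the approximation separates the two cases.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le3$. Suppose that the geodesic diameter of a polygonal domain with at most $n$ vertices can be computed, or approximated within a factor of $1+n^{-8}$, in $O(n^{4-\epsilon})$ time. Then satisfiability of CNF formulas with $v$ variables and at most $2^{v/\log^3v}$ clauses can be decided in $2^{(1-\epsilon/4)v+o(v)}$ time, so Hypothesis~\ref{hyp} fails. The same holds for convex polytopes, even for right prisms over centrally symmetric polygons.
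\end{theorem}
\begin{proof}
Let the formula have $m$ clauses, and put $k=\lceil v/\log^2v\rceil$. We first reduce the width as in~\cite{Schuler}. While some clause has more than $k$ literals, branch in two ways: replace the clause by its first $k$ literals, or set these $k$ literals to false. A path in the branching tree has at most $m$ steps of the first type and at most $v/k$ steps of the second. Hence there are at most $(m+1)^{v/k}=2^{O(v/\log v)}$ leaves. Each leaf is a formula of width at most $k$, and the input is satisfiable if and only if some leaf is. We discard leaves with an empty clause.

For each remaining leaf, group the variables into $2g$ blocks of $B=\lceil2\log_2v\rceil$ bits, where $g=\lceil v/(2B)\rceil$, and put $H=2^B$. Each clause becomes a constraint on at most $k$ blocks. The interval $(2H,4H]$ contains $\Omega(H/\log H)$ primes, which is more than $2g$ for large $v$. We can take
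\[K=2^{O(v/\log v)}\qquad\text{and}\qquad N=2^{v/2+O(v/\log v)}.\]
Lemma~\ref{lem:reduce} then runs in $2^{v/4+o(v)}$ time and gives $n=2^{v/4+o(v)}$. Calling the assumed algorithm once per leaf takes $2^{(1-\epsilon/4)v+o(v)}$ time in total.
\end{proof}

The same construction gives a bound that needs no hypothesis. Call a set of local maxima of $d$ \emph{separated} if they lie in interior-disjoint compact sets of pairs, and on the boundary of each set $d$ is strictly smaller than at its local maximum. This excludes counting one plateau many times.

\begin{theorem}\label{thm:pairs}
There are polygonal domains, and convex polytopes, with at most $n$ vertices whose geodesic distance function has $\Omega(n^4)$ separated local maxima.
\end{theorem}
\begin{proof}
Take an instance without constraints, let $K$ be a large constant, and let $N$ grow. Then $\Sigma=\{0,1\}$ and $n=O(\sqrt N)$. Each of the $\Omega(N^2)$ pairs of an odd $p\in[N,3N]$ and an even $q\in[0,2N]$ has the property in Lemma~\ref{lem:code}(a). For such a pair, let $U$ be the parallelogram on the top formed by the points $s(p',q')$ with $|p'-p|\le1$ and $|p'+q'-p-q|\le1$. These parallelograms are interior-disjoint and lie within distance $\rho$ of the origin.

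On $\bd U$, one of $p'$ and $p'+q'$ is an even integer. In the notation of Case~1 of Lemma~\ref{lem:no}, some $\nu_\sigma$ is then within $O(K^{-3})$ of an even integer, and hence within $\omega$ of $F_\sigma$. This is all that Case~1 needs, so $\Phi\le r+O(\kappa)$ on $\bd U$, with $r$ as in Lemma~\ref{lem:reduce}. On the other hand, $\Phi^*=\max_U\Phi\ge r+K\kappa/3$ by Lemma~\ref{lem:yes}.

By Lemma~\ref{lem:anti}, $d\le\Phi^*-K\kappa/7$ on the boundary of $U\times\bar U$, while $d$ attains the value $\Phi^*$ in $U\times\bar U$. This holds both in $\bd Q$ and in $X_\Lambda$, and the gap survives Lemma~\ref{lem:thick} with $\chi=\kappa$. So each set $U\times\bar U$ contains a local maximum in its interior, as required.
\end{proof}

\subsection{Hardness of the Geodesic Center}

In 6SUM we are given nonempty sets $X_i,Y_i$ $(i=1,2,3)$, each of at most $m$ integers of absolute value $m^{O(1)}$. The question is whether $\sum_i(x_i+y_i)=0$ for some $x_i\in X_i$ and $y_i\in Y_i$. Meet-in-the-middle solves this in $O(m^3\log m)$ time. The corresponding bound for $k$-SUM has been beaten for odd $k$~\cite{CIMY}, but we know of no truly subcubic algorithm for 6SUM. Since the radius can be obtained from a center by one shortest path map computation~\cite{HS99}, we reduce to the radius.

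\begin{theorem}\label{thm:center}
6SUM reduces in $m\log^{O(1)}m$ time to computing the geodesic radius of a polygonal domain with $O(m)$ vertices.
\end{theorem}
\begin{proof}
Let $V=m^{O(1)}$ be a sufficiently large bound on the absolute values. In this proof, put
\[\eta=V^{-3},\qquad\Delta=3\eta V,\qquad(\varphi_1,\varphi_2,\varphi_3)=(-2\pi/3,\,0,\,2\pi/3).\]
Group $i$ consists of the \emph{left doors} $a=\varphi_i+2\eta x$ for $x\in X_i$ and the \emph{right doors} $b=\varphi_i-2\eta y$ for $y\in Y_i$. Take three plates: the convex hull $S$ of the points $u(a)$, the convex hull $S'$ of the points $u(b)$, and the rectangle $[0,2]\times[-3,3]$. Join $u(a)\in S$ to $(0,a)$, and $u(b)\in S'$ to $(2,b)$, by wires of a large constant length $\Lambda\ge10$. Put $r=2\Lambda+4$. Finally, let $o_i$ be the point of $\bd S$ in direction $-u(\varphi_i)$, so $|o_i|=1/2+O(\Delta)$. Attach at $o_i$ a dead-end wire, or \emph{tail}, of length $r-|o_i|-\Delta$.

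This space has an $\Omega(\eta)$-drawing of size $m$. Proceed as in Lemma~\ref{lem:draw}, using triangles with corners $5u(0)$ and $5u(\pm3\pi/4)$, with $S'$ and its triangle reflected. Each tail is folded in one of the three regions of constant size between the groups. By Lemma~\ref{lem:thick} with $\chi=\eta^2/V$, it suffices to show that the radius is at most $r+O(\eta^2/V^2)$ if there is a solution, and at least $r+\Omega(\eta^2)$ otherwise.

For $s\in S$ and $t\in S'$,
\begin{equation}\label{eq:st}
d(s,t)=2\Lambda+\min_{a,b}\Bigl(|s-u(a)|+\sqrt{4+(a-b)^2}+|u(b)-t|\Bigr).
\end{equation}
If $|s|=O(\Delta)$ and $a,b$ belong to group $i$, then $G((a-b)/2)=4-O(\eta^2/V^2)$ and
\begin{equation}\label{eq:six}
\dist(s,L(a,b))=\bigl|\ip{s}{u^\perp(\varphi_i)}-\eta(x+y)\bigr|+O(\eta/V).
\end{equation}

\paragraph*{There is a solution.}
Since $\sum_iu^\perp(\varphi_i)=0$, some point $s$ satisfies $\ip{s}{u^\perp(\varphi_i)}=\eta(x_i+y_i)$ for all $i$, and $|s|\le\Delta$. By~\eqref{eq:six} and Lemma~\ref{lem:drum}, the doors $a_i,b_i$ of the solution have $f_{a_ib_i}(s)\le4+O(\eta^2/V^2)$.

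Let $t\in S'$ and $z=t+s$. Then $z$ is within $O(\Delta)$ of the triangle with corners $u(\varphi_i)$. Some $i$ has $\ip{u(\varphi_i)}{z}\ge|z|/2$, and if $|z|>0.9$, then some $i$ even has $\ip{u(\varphi_i)}{z}\ge0.9|z|$. In both cases $2\ip{u(b_i)+s}{z}\ge|z|^2$, that is, $|u(b_i)-t|\le|u(b_i)+s|$. So $d(s,t)\le r+O(\eta^2/V^2)$ by~\eqref{eq:st}. Points of the tails are within $|s|+r-\Delta\le r$ of $s$, and all other points are within $2\Lambda+3+O(\Delta)<r$.

\paragraph*{There is no solution.}
For $s\in S$, the end of tail $i$ is at distance
\[r-\Delta+|s-o_i|-|o_i|\ \ge\ r-\Delta+\ip{s}{u(\varphi_i)},\]
which is at least $r-\Delta+|s|/2$ for some $i$. So if $|s|>4\Delta$, then some tail ends more than $r+\Delta$ away from $s$. The same holds for every point outside $S$. Indeed, either such a point is more than $1$ away from $S$, or its shortest paths to $S$ pass through the point of $\bd S$ where its wire or tail is attached. In the latter case we apply the bound above to that point; for the point $o_j$, the bound selects a tail $i\ne j$.

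Now let $s\in S$ with $|s|\le4\Delta$. The three numbers $\ip{s}{u^\perp(\varphi_i)}$ sum to zero. So for some $i$, that number is at least $\eta/3$ away from $\eta(x+y)$ for all $x\in X_i$ and $y\in Y_i$. By~\eqref{eq:six} and Lemma~\ref{lem:drum}, there is an absolute constant $c_0>0$ such that $f_{ab}(s)\ge4+2c_0\eta^2$ for all $a,b$ in group $i$. Within each other group, $f_{ab}(s)\ge4-O(\eta^2/V^2)$. For doors of different groups, the expression minimized in~\eqref{eq:st} exceeds $4.5$ whenever $|t|=O(\Delta)$.

Take $t=-s+c_0\eta^2u(\varphi_i)$. Compared with $t=-s$, the term $|u(b)-t|$ decreases by at most $c_0\eta^2$ for $b$ in group $i$. By convexity, it increases by at least $(1/2-O(\Delta))c_0\eta^2$ for all other $b$. Hence $d(s,t)\ge r+\Omega(\eta^2)$.
\end{proof}

\section{Conclusions}

Under Hypothesis~\ref{hyp}, the exponent of the Euclidean geodesic diameter is at least $4$, both for polygonal domains and for convex polytopes. A gap to the known algorithms remains, and it is natural to ask whether $n^{4+o(1)}$ time suffices. Our result for the center is weaker and rests on a different assumption. The constructions use the strict convexity of the Euclidean norm, so they do not settle the lower-bound question of~\cite{L1} for the $L_1$ metric itself. They do show that, under Hypothesis~\ref{hyp}, no algorithm for the Euclidean diameter can be polynomially faster than the $O(n^4)$ bound obtained there.

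\end{document}
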